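# A nearly optimal lower bound for the entropy on the von Neumann lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of Abe and Zak, obtained by integrating the Husimi function over the cells of a von Neumann lattice, is studied for arbitrary quantum states. It is proved to exceed 5/4 for every state and every ratio of the lattice spacings. An explicit example has entropy below 1.277, so the optimal constant is determined to about two percent, and the conjectured bound 1.386... does not hold. On the square lattice every state is shown to have entropy above 1.28. That lattice is therefore not optimal. It is also shown that no coherent state is a minimizer, and the sharp first correction to the Wehrl–Lieb bound is found for small cells.

---

A simultaneous measurement of position and momentum cannot be arbitrarily sharp, and entropy is a natural measure of the spread of its outcomes. In the units of the reference oscillator, the outcomes $(X,Y)$ of the coherent-state measurement are distributed according to the Husimi function [1],

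$$Q(X,Y)=\frac{1}{2\pi}|\langle\alpha|\psi\rangle|^2,\qquad \alpha=\frac{X+iY}{\sqrt2}.\tag{1}$$

Wehrl [2] conjectured, and Lieb [3] proved, that the differential entropy of $Q$ is at least $\ln 2\pi e$. Equality characterizes the coherent states [4]. The inequality has been extended to all concave functionals [5] and put in quantitative form [6].

A real detector records only the cell in which the outcome falls. Abe and Zak [7] introduced the corresponding discrete entropy for the cells of a von Neumann lattice. From an evaluation for coherent states, they conjectured the lower bound 1.386..., with the minimum at the ground state on the square lattice.

The rigorous bounds known to us are much smaller. Lieb's theorem and Jensen's inequality give 1. The majorization theorem [5,8] implies that any $j$ cells carry probability at most $1-e^{-j}$, which raises the bound to $1/(e-1)-\ln(1-e^{-1})=1.040...$. That theorem has been applied to coarse-grained Husimi functions in Ref. [9], but it does not take the shape of the cells into account. The coarse-grained relations reviewed in Ref. [10] concern separate measurements of the two observables.

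In this paper, we raise the bound to 1.25 and show that it cannot be raised to 1.277. We reduce the minimization over quantum states to a classical problem about rounding a noisy real variable. This problem is then estimated separately for narrow, wide and intermediate cells. The decimal constants in the proof are values of explicit expressions or of tabulated quantities, rounded in the safe direction wherever they serve as bounds.

Let us begin with the definition. Let $M_1$ and $M_2$ be the integers nearest to $X/\delta_1$ and $Y/\delta_2$, and put

$$p_\psi(m,n)=\mathrm{Prob}(M_1=m,\ M_2=n),\qquad S[\psi]=-\sum_{m,n}p_\psi(m,n)\ln p_\psi(m,n).\tag{2}$$

For $\delta_1\delta_2=2\pi$ this is the entropy of Ref. [7], whose lattice parameter is $c=\delta_1/\sqrt{2\pi}$. Our main result is that *every state satisfies*

$$S>5/4\qquad\text{whenever }\delta_1\delta_2=2\pi,\tag{3}$$

$$S>1.28\qquad\text{when }\delta_1=\delta_2=\sqrt{2\pi}.\tag{4}$$

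Since $S$ is concave in the density matrix, it is enough to treat pure states.

These bounds should be compared with the ground state, for which $X$ and $Y$ are independent standard normal variables. The probabilities of one index are as follows.

| width | $0$ | $\pm1$ | $\pm2$ | $\pm3$ | entropy |
|---|---|---|---|---|---|
| $\sqrt{2\pi}$ | 0.789909 | 0.104961 | 0.000085 | 0.000000 | 0.66108 |
| $3.9$ | 0.948824 | 0.025588 | 0.000000 | 0.000000 | 0.23744 |
| $2\pi/3.9$ | 0.579490 | 0.202422 | 0.007805 | 0.000028 | 1.03922 |

Consequently,

$$S[0]=1.322...\quad(\delta_1=\sqrt{2\pi}),\qquad S[0]=1.276...\quad(\delta_1=3.9).\tag{5}$$

The first value corrects the one reported in Ref. [7]. The second lies below the bound in Eq. (4).

We now separate the two directions of phase space. We write $H$, $h$ and $I$ for Shannon entropy, differential entropy and mutual information, and $\langle\cdot\rangle$ for expectation. Let $\xi$ and $\zeta$ have the position and momentum distributions of $\psi$. The entropic uncertainty relation [11] states that

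$$h(\xi)+h(\zeta)\ge\ln\pi e\tag{6}$$

whenever the left-hand side is defined. The variable $X$ is $\xi$ plus independent Gaussian noise of variance $1/2$, and $Y$ is related to $\zeta$ in the same way.

We may suppose that $S<\infty$. Then $h(X,Y)$, $h(X)$ and $h(Y)$ are finite, since the densities are bounded. The integer nearest to $\xi/\delta_1$ differs from $M_1$ by a variable with Gaussian tails, so it has finite entropy. Hence $h(\xi)<+\infty$, and likewise $h(\zeta)<+\infty$. By Eq. (6), both are finite.

For fixed $X$, normalize the wave function $\psi(\xi)e^{-(\xi-X)^2/2}$. Its position density is that of $\xi$ given $X$, and its momentum density is that of $Y$ given $X$. We apply Eq. (6) to it and average over $X$, which is the entropic form of the first step in Lieb's proof [3]. Since $h(\xi|X)=h(\xi)+\frac12\ln\pi e-h(X)$, this gives

$$I(X;Y)\le h(Y)-h(X)+h(\xi)-\tfrac12\ln\pi e.$$

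Averaging with the inequality in which position and momentum are interchanged, we obtain

$$I(M_1;M_2)\le I(X;Y)\le\tfrac12\left[h(\xi)+h(\zeta)-\ln\pi e\right].\tag{7}$$

Consider one direction, with cell width $\delta$. Let $x$ be a real random variable and $Z$ an independent centered Gaussian of variance $v=1/(2\delta^2)$. Let $M$ be the integer nearest to $x+Z$. Given $x$, the probability that $M=m$ is $P(m-x)$, where $P$ is the density of $Z+U$, with $U$ independent and uniform on $[-\frac12,\frac12]$. Define

$$k(\delta)=\sup_q\int_{-\infty}^{\infty}dx\,\prod_m q_m^{\,2P(m-x)},\tag{8}$$

where $q$ runs over the probability distributions on the integers.

Take for $q$ the distribution of $M$. The Gibbs inequality, $h(x)+\langle f\rangle\le\ln\int e^{f}dx$, then gives $h(x)-2H(M)\le\ln k(\delta)$. We use this for $x=\xi/\delta_1$ and $x=\zeta/\delta_2$. Since $S=H(M_1)+H(M_2)-I(M_1;M_2)$, Eq. (7) yields

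$$S[\psi]\ge\frac12\ln\frac{\pi e}{\delta_1\delta_2\,k(\delta_1)\,k(\delta_2)}.\tag{9}$$

It remains to estimate $k$.

First, we treat *narrow cells*, $\delta\le2.15$. Put

$$w=v+\frac1{12},\qquad r=\frac1{12w}=\frac{\delta^2}{6+\delta^2},\qquad\theta=e^{-\pi^2/\delta^2},\qquad t=e^{-2\pi^2w}=\theta e^{-\pi^2/6}.$$

In this range $r\le0.4352$ and $\theta\le0.1183$. We shall prove

$$k(\delta)\le\frac{\delta}{2\sqrt{\pi e(1+\delta^2/6)}}\exp\left(0.42\,\theta^{13/12}+0.69\,\theta^{3/2}+0.32\,r^4\right).\tag{10}$$

The Poisson summation formula gives the conditional moments

$$\mu(x)\equiv\langle M|x\rangle=x+\sum_{n\ge1}\frac{(-1)^n\theta^{n^2}}{\pi n}\sin2\pi nx,\tag{11}$$

$$w[1+\eta(x)]\equiv\langle(M-x)^2|x\rangle=w+\sum_{n\ge1}(-1)^n\theta^{n^2}\Big(4v+\frac1{\pi^2n^2}\Big)\cos2\pi nx.\tag{12}$$

As $\mu'>0$, we may use $y=\mu(x)$ as the input variable. Then $\langle M|y\rangle=y$, and the conditional variance $V$ of $M$ satisfies $V\le w(1+\eta)$.

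Let $W$ be a continuous function of period 1, to be chosen below. For $0\le\tau\le\frac12$, put

$$G(\tau)=\inf\Big\{I(y;M)-\tau h(y)+\frac{\tau}{2w}\langle V\rangle+(\tau-\tfrac14)_+\langle W\rangle\Big\},\tag{13}$$

where the infimum is over densities of finite entropy on a fixed compact interval. Clearly $G(0)\ge0$. For $\tau>0$ a minimizer exists, because $h$ is weakly upper semicontinuous and the other terms are weakly continuous.

Multiply the minimizing density by $1+\epsilon(y-\langle y\rangle)$. The second variation must be nonnegative, so

$$\tau\,\mathrm{Var}\,y\ \ge\ \mathrm{Var}\,\langle y|M\rangle\ \ge\ \frac{\mathrm{Cov}(y,M)^2}{\mathrm{Var}\,M}=\frac{(\mathrm{Var}\,y)^2}{\mathrm{Var}\,y+\langle V\rangle}.$$

(The link between such variations and maximal correlation goes back to Ref. [12].) Thus $\mathrm{Var}\,y\le\kappa\langle V\rangle$, where $\kappa=\tau/(1-\tau)$.

Let $A_\kappa$ be the supremum of the averages of $e^{-W}$ over Gaussian distributions of $y$ with variance $\kappa w$ and arbitrary mean. By the Gibbs inequality, the minimizer satisfies

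$$h(y)-\frac{\langle V\rangle}{2w}-\langle W\rangle\le\tfrac12\ln2\pi\kappa w+\ln A_\kappa.\tag{14}$$

The same inequality holds with $\langle W\rangle$ and $\ln A_\kappa$ both omitted. Use the minimizer at $\tau$ as a trial density at a smaller parameter in the same half of $[0,\frac12]$. These two inequalities then bound the increment of $G$ from below. Summing over a partition and refining it, we find

$$G(\tfrac12)\ge\frac14\ln\frac2{\pi w}-\Xi,\qquad\Xi=\int_{1/4}^{1/2}d\tau\,\ln A_\kappa.\tag{15}$$

Let $H_0(x)$ be the entropy of $M$ given $x$, and choose

$$W=4H_0+2\ln\mu'-V/w-2\ln2\pi w-1.\tag{16}$$

Since $h(y)=h(x)+\langle\ln\mu'\rangle$, Eq. (15) becomes $H(M)-\frac12h(x)\ge\frac14\ln8\pi ew-\Xi$. Apply this to a density proportional to the integrand of Eq. (8) on a compact interval. The logarithm of its normalization equals $h(x)+2\langle\ln q_M\rangle$, which is at most $h(x)-2H(M)$. Enlarging the interval, we arrive at

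$$k(\delta)\le e^{2\Xi}/\sqrt{8\pi ew}.\tag{17}$$

To estimate $\Xi$, let $\gamma$ be the centered Gaussian density of variance $w$. Put $R=(P-\gamma)/\sqrt\gamma$ and $\chi(x)=\sum_mR(m-x)^2$. From $\ln(P/\gamma)\le P/\gamma-1$ and Poisson summation,

$$H_0\ge\tfrac12\ln2\pi w+\tfrac12(1+\eta)+2\sum_{n\ge1}t^{n^2}\cos2\pi nx-\chi.\tag{18}$$

Expand $R$ in the orthonormal Hermite functions with ground state $\sqrt\gamma$. Only even $n\ge4$ occur, with coefficients $r^{n/2}a_n$, where

$$a_n=\frac{\langle\mathrm{He}_n(\sqrt{12}\,U)\rangle}{\sqrt{n!}}=\frac{\mathrm{He}_{n+1}(\sqrt3)}{(n+1)\sqrt{3\,n!}}.$$

Here $a_4^2=3/50$ and $a_6^2=16/245$. The inequality $|\mathrm{He}_n(s)|\le\sqrt{n!}\,e^{s^2/4}$ [13] gives $a_n^2\le1.5/(n+1)$. Bounding the kinetic energy by the oscillator energy, we have

$$\int_0^1\chi\,dx=\|R\|_2^2\le0.08\,r^4,\qquad\|R'\|_2^2\le12r\sum_n(n+\tfrac12)r^na_n^2\le2.2\,r^4.\tag{19}$$

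Wirtinger's inequality on intervals of length $\frac12$ gives $\sqrt\chi\le\|R\|_2+\|R'\|_2/\pi$. Hence $\chi\le0.021$ and $e^{4\chi}\le1+4.2\chi$.

We insert Eqs. (11), (12) and (18) into Eq. (16). The harmonics with $n\ge2$ contribute a factor of at most $e^{7\theta^4}$, so that

$$e^{-W}\mu'\le e^{7\theta^4}(1+4.2\chi)\,F(\cos2\pi x),\qquad F(s)=\frac{e^{\beta s}}{1-2\theta s},\tag{20}$$

where $\beta=\theta\,[4-8e^{-\pi^2/6}-(4-12/\pi^2)r]>0$. The ratio $\beta/\theta^{3/4}$ is log-concave in $r$, with maximum $0.7297...$ at $r=0.4307...$. Thus $\beta\le0.73\,\theta^{3/4}$.

Let $1+f_+$ and $f_-$ be the even and odd parts of $F$ at $s=1$. The Taylor coefficients of $F$ are positive, so $\int_0^1F\,dx\le1+f_+/2$. By Eq. (11), up to an error of at most $1.01\theta^4$,

$$\cos2\pi\mu=\cos2\pi x\,\cos(2\theta\sin2\pi x)+\sin2\pi x\,\sin(2\theta\sin2\pi x).$$

On integration against $F$, the first term selects its odd part and the second its even part. Therefore

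$$\Big|\int_0^1F\cos2\pi\mu\,dx\Big|\le f_1\equiv\frac{f_-}2+\theta\Big(1+\frac{f_+}4\Big)+1.1\,\theta^4.$$

The corresponding integral with $\sin2\pi\mu$ vanishes by symmetry. The Gaussian density of variance $\kappa w$ and mean $y_0$, summed over integer translations, is at most $1+2t^\kappa\cos2\pi(y-y_0)+2.01t^{4\kappa}$ for $\kappa\ge\frac13$. It follows that

$$\begin{aligned}\ln A_\kappa\le{}&\left[7\theta^4+f_+/2\right]+\left[2f_1t^\kappa+2.01(1+f_+/2)t^{4\kappa}\right]\\&+\left[0.336\,F(1)(1+2t^\kappa+2.01t^{4\kappa})\,r^4\right].\end{aligned}\tag{21}$$

Replacing $\beta$ by $0.73\,\theta^{3/4}$ only increases the right-hand side. The three brackets, divided respectively by $\theta^{3/2}$, $\theta^{13/12}$ and $r^4$, then increase with $\delta$. It thus suffices to evaluate them at $\delta=2.15$, where

$$f_+\le0.1078,\qquad f_1\le0.3265,\qquad F(1)\le1.5174,$$

$$\int_{1/4}^{1/2}t^\kappa d\tau\le0.0308,\qquad\int_{1/4}^{1/2}t^{4\kappa}d\tau\le0.00025.$$

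For the integrals we used $d\tau=d\kappa/(1+\kappa)^2$ and the bound $(1+\kappa)^{-2}\le\frac9{16}(\frac49)^{(3\kappa-1)/2}$ on $[\frac13,1]$, which follows from log-convexity. Hence

$$\Xi\le0.345\,\theta^{3/2}+0.21\,\theta^{13/12}+0.16\,r^4,$$

and Eq. (17) proves Eq. (10).

Next, we turn to *wide cells*. Here the parity of $M$ reduces Eq. (8) to a sum over neighboring pairs. Put

$$\sigma(x)=\langle(-1)^M|x\rangle,\qquad s_m=\tfrac12[1+(-1)^m\sigma],\qquad\tilde P_m=P(m-x)/s_m.$$

The numbers $\tilde P_m$ sum to 1 over each parity class. We may therefore define

$$\omega_m=\sum_{j\ge0}(-1)^j\tilde P_{m-j}=\sum_{j\ge0}(-1)^j\tilde P_{m+1+j}.$$

These satisfy $\omega_{m-1}+\omega_m=\tilde P_m$ and $\sum_m\omega_m=1$.

They are also nonnegative. Indeed, $P$ is log-concave, so pairing consecutive terms shows that the first series is nonnegative if $\tilde P_{m-1}\le\tilde P_m$. Likewise, the second is nonnegative if $\tilde P_{m+2}\le\tilde P_{m+1}$. Log-concavity prevents both conditions from failing.

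The inequality of arithmetic and geometric means now gives

$$\prod_mq_m^{2P(m-x)}\le\sum_m\omega_m(x)\,q_m^{2s_m}q_{m+1}^{2s_{m+1}}.$$

We integrate, using $\omega_m(x)=\omega_0(x-m)$, $\omega_0(1-x)=\omega_0(x)$ and $\sigma(1\pm x)=-\sigma(x)$. The result, valid for every $\delta$, is

$$k(\delta)\le\sup_q\sum_mK(q_m,q_{m+1}),\qquad K(a,b)=ab\int_0^1dx\,\cosh\Big(\sigma(x)\ln\frac ab\Big).\tag{22}$$

We need the moments $\sigma_n=\int_0^1\sigma^{2n}dx$. Arrange $2n$ independent copies of $Z$ in increasing order. Let $E$ be the union of the intervals joining the first to the second, the third to the fourth, and so on. Then $\sigma(x)^{2n}=\langle(-1)^\nu\rangle$, where $\nu$ counts the points of $\mathbb Z+\frac12$ in $x+E$.

We use $(-1)^\nu\le1-2\nu+4(\nu-1)_+$. The integral of $\nu$ over a period is the length of $E$. That of $(\nu-1)_+$ is at most $(\max Z_i-\min Z_i-1)_+$, and hence at most $\sum_{i\ne j}(Z_i-Z_j-1)_+$. Consequently,

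$$\sigma_n\le1-\frac{d_n}\delta,\qquad d_n=c_n-8n(2n-1)\Psi(\delta),\qquad\Psi(\delta)=\int_\delta^\infty ds\,(s-\delta)\frac{e^{-s^2/2}}{\sqrt{2\pi}}.\tag{23}$$

Here $c_n$ is $\sqrt2$ times the alternating sum of the expected order statistics of $2n$ standard normal variables. The positive expectations for $2n=2,4,6,8$ are [14]

$$(0.564190),\qquad(1.029375,\ 0.297011),\qquad(1.267206,\ 0.641755,\ 0.201547),$$

$$(1.423600,\ 0.852225,\ 0.472822,\ 0.152514).$$

Rounding down, we may take $(c_1,c_2,c_3,c_4)=(1.5957,\ 2.0714,\ 2.3391,\ 2.5220)$.

Suppose that a number $u\le d_4$ satisfies

$$T\equiv3u+\max_J\sum_{n=1}^4(u-d_n)\frac{J^{2n}}{(2n)!}\le2\delta.\tag{24}$$

Since $\sigma_n\le\sigma_4$ for $n\ge4$, comparison of the power series gives $\int_0^1\cosh(J\sigma)\,dx\le(1-u/\delta)(2+\cosh J)$. Equivalently,

$$K(a,b)\le(1-u/\delta)\left[\tfrac12(a^2+b^2)+2ab\right].$$

Because $\sum q_m^2+2\sum q_mq_{m+1}\le1$, we conclude that

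$$k(\delta)\le1-u/\delta.\tag{25}$$

The maximum in Eq. (24) is that of a quartic in $J^2$ with a single positive critical point. The following table lists five admissible pairs $(\delta_1,u)$, with $\delta_1=2\pi/\delta_2$. Its last column is obtained from Eq. (10).

| $\delta_2$ | $2\delta_1\ge$ | $\Psi(\delta_1)\le$ | $u$ | $T\le$ | $k(\delta_1)\le$ | $k(\delta_2)\le$ |
|---|---|---|---|---|---|---|
| $\sqrt{2\pi}$ | 5.0132 | 0.002 | 1.66 | 5.011 | 0.3378 | |
| 2.15 | 5.8448 | 0.00051 | 1.84 | 5.844 | 0.3704 | 0.2999 |
| 1.90 | 6.6138 | 0.00013 | 1.945 | 6.61 | 0.4119 | 0.2673 |
| 1.65 | 7.6159 | 0.00002 | 2.034 | 7.61 | 0.4659 | 0.2376 |
| 1.40 | 8.9759 | 0.000001 | 2.109 | 8.96 | 0.5301 | 0.2087 |

As $\Psi$ is convex and decreasing, the admissible pairs form a convex set, and they remain admissible when $\delta_1$ increases. Therefore *the tabulated bounds on $k(\delta_1)$ may be interpolated linearly in $\delta_2$*, and $u=2.109$ serves for all $\delta_2\le1.4$.

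We still need a sharper estimate for *intermediate cells*, $2.15\le\delta\le\sqrt{2\pi}$, where $\theta\le e^{-\pi/2}$. The Fourier series of $\sigma$ is

$$\sigma(x)=\frac{4\theta^{1/4}}\pi\sum_{j\ge0}\frac{(-1)^j\theta^{j(j+1)}}{2j+1}\cos(2j+1)\pi x.$$

On $[0,\frac12]$, $\sigma$ decreases to zero, because the term $j=0$ dominates $\sigma'/\sin\pi x$. The derivative of $\cos(2j+1)\pi x/\cos\pi x$ with respect to $\cos2\pi x$ equals 2 for $j=1$ and has modulus at most $2j^3$ in general. The term $j=1$ therefore dominates the derivative of $\sigma/\cos\pi x$, and this ratio increases with $x$.

Put $\varrho^2=2\sigma_1$. Then $\sigma^2-\varrho^2\cos^2\pi x$ has zero mean on $[0,\frac12]$ and changes sign once, from negative to positive, at some point $x_0$. For the convex function $\Phi(s)=\cosh(J\sqrt s)$, it follows that

$$\Phi(\sigma^2)-\Phi(\varrho^2\cos^2\pi x)\le\Phi'(\sigma(x_0)^2)\,(\sigma^2-\varrho^2\cos^2\pi x).$$

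Integration gives

$$K(a,b)\le K_\varrho(a,b)\equiv ab\,I_0\big(\varrho\ln(a/b)\big),\tag{26}$$

with $I_0$ the modified Bessel function. By Eq. (23), $\varrho^2$ is bounded by a convex function of $1/\delta$. This function is at most $0.75^2$ at $\delta=2.15$ and at most $0.86^2$ at $\delta=\sqrt{2\pi}$. Since $\sup_q\sum K_\varrho$ is increasing and convex in $\varrho^2$, it is enough to treat these two values of $\varrho$.

For $0<b<1$, put $g(b)=K_\varrho(1,b)$ and $\Gamma(b)=[g(b)-b]/(1-b)$. With $s=\varrho\cos\pi x$, we have

$$g'''(b)=b^{-2}\int_0^1dx\,s(1-s^2)\sinh(-s\ln b)\ge0.$$

Thus $\Gamma(b)=1-\int_0^1g'(b+\lambda(1-b))\,d\lambda$ is concave and lies below its tangents. We take the tangents at $b=e^{-2.3}$ and $e^{-1.7}$ for $\varrho=0.75$, and at $b=e^{-2.55}$ and $e^{-1.7}$ for $\varrho=0.86$. They give

$$\Gamma\le\min(0.0914+0.084b,\ 0.1077-0.039b)\qquad(\varrho=0.75),$$

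$$\Gamma\le\min(0.1270+0.128b,\ 0.1511-0.080b)\qquad(\varrho=0.86).$$

Consequently,

$$g(b)\le b+\varepsilon(1-b^2)-D(1-b)(b-b_*)_+,\tag{27}$$

where $(\varepsilon,D,b_*)=(0.092,\,0.13,\,0.13)$ and $(0.128,\,0.2,\,0.12)$, respectively.

In particular, $K_\varrho(a,b)\le ab+\varepsilon|a^2-b^2|$. Since $\varepsilon<\frac14$, this implies

$$K_\varrho(a,b)\le b\max(a,b)+\varepsilon(a^2-b^2)\tag{28}$$

for either order of $a$ and $b$.

Shift and rescale $q$ so that $q_0=\max q_m=1$. Put $B_\pm=\sum_{m\ge1}q_{\pm m}$ and $B=B_++B_-$. We apply Eq. (27) to the pair $(q_0,q_1)$ and Eq. (28) to the subsequent pairs. The terms in $\varepsilon$ telescope, and $\max(q_m,q_{m+1})\le\min(1,B_+)$ for $m\ge1$. Hence

$$\begin{aligned}\sum_{m\ge0}K_\varrho(q_m,q_{m+1})&\le B_++\varepsilon-(1-B_+)_+(B_+-q_1)-D(1-q_1)(q_1-b_*)_+\\&\le B_++\varepsilon-D(1-B_+)_+(B_+-b_*)_+.\end{aligned}$$

The same holds on the negative side. If $B\ge1$, the full sum is therefore at most $B+2\varepsilon\le\frac14(1+2\varepsilon)(1+B)^2$. If $B\le1$, we use

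$$\sum_\pm(1-B_\pm)(B_\pm-b_*)_+\ge(1+b_*)(1-B)(B-2b_*).$$

This is trivial for $B\le2b_*$. When both $B_\pm\ge b_*$, it follows from $1-B_\pm\ge1-B+b_*$. When, say, $B_-<b_*$, it follows by expanding $[(1-B)+B_-][(B-2b_*)+(b_*-B_-)]$.

For $B\le1$, the full sum is thus at most

$$B+2\varepsilon-D(1+b_*)(1-B)(B-2b_*)\le k_0(1+B)^2,\tag{29}$$

with $k_0=0.300$ and $0.324$, respectively. In each case the difference of the two sides is a quadratic in $B$ with negative discriminant. Both values of $k_0$ also exceed $\frac14(1+2\varepsilon)$. Restoring the normalization and interpolating in $1/\delta$, we obtain

$$k(\sqrt{2\pi})\le0.324,\qquad k(\delta)\le0.4687-\frac{0.3627}\delta\quad(2.15\le\delta\le\sqrt{2\pi}).\tag{30}$$

We can now combine the estimates. On the von Neumann lattice, Eq. (9) reads $S\ge\frac12\ln(e/2\Pi)$, where $\Pi=k(\delta_1)k(\delta_2)$. For the square lattice, Eq. (30) gives

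$$S\ge\tfrac12\ln(e/2)-\ln0.324=1.2804...,$$

which proves Eq. (4).

For Eq. (3), we must show that $\Pi<\frac12e^{-3/2}=0.111565...$. By symmetry, we may assume $\delta_2\le\sqrt{2\pi}$.

(i) Let $2.15\le\delta_2\le\sqrt{2\pi}$. The table and Eq. (30) give

$$\begin{aligned}\Pi&\le(0.567-0.0914\,\delta_2)\Big(0.4687-\frac{0.3627}{\delta_2}\Big)\\&\le\left(\sqrt{0.567\times0.4687}-\sqrt{0.0914\times0.3627}\right)^2<0.1112.\end{aligned}$$

(ii) Let $1.4\le\delta_2\le2.15$. On each of the three tabulated intervals, let $\ell(\delta_2)$ be the interpolated bound on $k(\delta_1)$. Let $\Lambda$ be the logarithm of its product with the right-hand side of Eq. (10). The exponent in Eq. (10) is convex in this range, so

$$-\Lambda''\le\Big(\frac{\ell'}\ell\Big)^2+\frac1{\delta_2^2}+\frac{6-\delta_2^2}{(6+\delta_2^2)^2}\le C,$$

with $C=0.51$ on $[1.9,2.15]$ and $C=0.9$ on the other two intervals. Each interval has length $\frac14$, so $\Lambda$ exceeds its larger endpoint value by at most $C/128$. Therefore

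$$\Pi\le\max\left(0.3704\times0.2999\,e^{0.51/128},\ 0.4659\times0.2376\,e^{0.9/128}\right)<0.11154.$$

(iii) Let $\delta_2\le1.4$. Equations (10) and (25), with $u=2.109$, give

$$\Pi\le1.004\times0.1711\times\frac{(1-0.33565\,\delta_2)\,\delta_2}{\sqrt{1+\delta_2^2/6}}.$$

The last factor is log-concave. At $\delta_2=1.3$ it is less than $0.6473$, and its logarithmic derivative lies between 0 and $0.005$. It is therefore less than $0.648$ throughout, and $\Pi<0.1114$.

This completes the proof of Eq. (3).

Finally, we add two results concerning the coherent states. The first is that *no coherent state minimizes $S$, whatever the cell widths*. Suppose that $|z\rangle$ did. Regard $L=-\ln p_z(M_1,M_2)$ as a function of $(X,Y)$, with the origin moved to the center of $|z\rangle$. Then $L=L_1(X)+L_2(Y)$, where $L_1$ and $L_2$ are nonconstant step functions of at most quadratic growth.

Every state satisfies $S[\psi]\le\iint Q\,L\,dX\,dY$, with equality for $|z\rangle$. So $|z\rangle$ would also minimize this expectation. Variation along the displaced number states gives $\langle L\,(X+iY)^n\rangle=0$ for all $n\ge1$, where $X$ and $Y$ are independent standard normal variables. Summing the exponential series of $e^{is(X+iY)}$, we obtain, for real $s$,

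$$e^{s^2/2}\langle L_1(X)e^{isX}\rangle+\langle L_2(Y-s)\rangle=\langle L\rangle.\tag{31}$$

The Fourier transform of $L_1(X)e^{-X^2/2}$ would then be $O((1+s^2)e^{-s^2/2})$, and hence integrable. This is impossible for a function with a jump.

The second result is that the ground state is nevertheless optimal to first order in the area of small cells. Equations (9) and (10) do not require $\delta_1\delta_2=2\pi$. As $\delta_1,\delta_2\to0$, they give the lower bound in

$$\inf_\psi S[\psi]=\ln\frac{2\pi e}{\delta_1\delta_2}+\frac{\delta_1^2+\delta_2^2}{24}+O(\delta_1^4+\delta_2^4).\tag{32}$$

For the upper bound, each index in the ground state is a rounded centered Gaussian of variance $\delta_i^{-2}$. The Gibbs inequality and Poisson summation, as in Eq. (12), bound its entropy by $\frac12\ln[2\pi e(\delta_i^{-2}+\frac1{12})]$, up to an exponentially small term. This proves Eq. (32), whose first term is the bound that follows from Lieb's theorem.

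In conclusion, the infimum of the entropy over all states and all rectangular von Neumann lattices lies between 1.25 and 1.277. On the square lattice it lies between 1.28 and 1.323. Thus the ground state on a lattice with $c\approx1.56$ has smaller entropy than any state on the square lattice, although it is not itself a minimizer. The exact infimum and the optimal ratio of the spacings remain to be determined.
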